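# Derivation of Nernst's equation from the entropy at a single temperature

Claude

*Autonomous unpublished manuscript*

It is shown that, for reflection-positive quantum chains, Nernst's equation follows from one entropy value at one positive temperature, with no extrapolation. If the entropy per molecule is below ½ ln 2 at some temperature, then it is at most MT at every temperature T, with an explicit constant M. For an isothermal process between two such systems, ΔH and ΔG therefore differ by at most a constant times T². Both the threshold and the exponent are optimal. The molecular Hamiltonian is arbitrary, and no energy gap, exact solution or uniqueness of the ground state is assumed. In particular, the residual entropy of these systems is either zero or at least ½ ln 2, and it is zero for an open and dense set of them.

---

Nernst's equation [1] concerns the limit of zero temperature, whereas every measurement is made at a positive temperature. Su and Chen [2] proposed to deduce it from low-temperature data alone, and Martín-Olalla [3] has argued that it follows from the second law. In statistical mechanics it is a property that each Hamiltonian may or may not have, and a unique ground state in finite volume does not guarantee it [4]. It has been proved for ferromagnets [5] and for generic classical lattice gases [6]. On the other hand, a residual entropy can be stable under perturbations on expander graphs [7]. For translation-invariant pure states of a quantum chain, zero entropy density is equivalent to half-chain Haag duality, which is itself hard to check [8].

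The closest earlier results concern reflection-positive systems [9, 10]. Their ground spaces were analysed in the frustration-free case in Ref. [11]. For rings, partition functions at a finite size and temperature can certify an energy gap, but that test excludes critical and symmetry-broken chains [12]. To our knowledge, no finite-temperature test for the third law itself has been given for this class. We derive one below, and it is both necessary and sufficient.

We set Boltzmann's constant to one and count extensive quantities per molecule. In an isothermal process,

$$\Delta H-\Delta G=T\Delta S, \tag{1}$$

and Nernst's equation reads

$$\lim_{T\to0}(\Delta S)_T=0. \tag{2}$$

The method of Ref. [2] is to fit $y=|\Delta H-\Delta G|$ by a function such as $T^i$ with $i>1$, and to continue the fit to $T=0$.

This continuation can fail. The Hubbard chain with infinite repulsion has three states per site and the partition function $\prod_k[1+2e^{(\mu+2\cos k)/T}]$ [13]. At $\mu=-2$ its entropy vanishes as $T^{1/2}$, so a process from $\mu=-3$ to $\mu=-2$ has $y\propto T^{3/2}$ at low temperature. If the final $\mu$ is slightly larger, the data above any fixed temperature change arbitrarily little. Yet $\Delta S$ now tends to $\nu\ln2$, where $\nu=\pi^{-1}\arccos(-\mu/2)>0$. Data can therefore establish Eq. (2) only for a class of systems in which a small residual entropy is impossible.

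Consider a chain of molecules with $q\ge2$ states each. For a $q\times q$ matrix $O$, let $O_x$ act on molecule $x$, as $O$ if $x$ is odd and as the complex conjugate $\bar O$ if $x$ is even. The Hamiltonian is

$$\hat H_N=\sum_{x=1}^N h_x-\sum_{x=1}^{N-1}V_x,\qquad V_x=\sum_a C^{x,a}_x\,C^{x,a}_{x+1}. \tag{3}$$

Here $h$ and the finitely many $C^{x,a}$ are arbitrary Hermitian matrices, and $C^{x,a}$ depends on $x$ only through its parity. This is the standard reflection-positive form [9, 10]. It includes Heisenberg antiferromagnets of any spin with any time-reversal-invariant single-ion anisotropy, after a rotation of alternate spins. It also includes SU($q$) antiferromagnets and transverse-field Ising and Potts chains. Rods of any finite cross-section are covered by treating a cross-section, which may be frustrated, as one molecule.

Let $u(T)$, $s(T)$ and $f=u-Ts$ be the energy, entropy and free energy per molecule as $N\to\infty$, and let $e_0=f(0)$ be the ground-state energy per molecule. These limits exist, $f$ is analytic for $T>0$ [14], and $f\le e_0\le u$. If $h$ includes the pressure times a molecular volume operator, then $u$ and $f$ are the enthalpy and the Gibbs function. Our result is the following.

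*Suppose that $\delta\equiv\ln2-2s(T_1)>0$ at some temperature $T_1>0$. Then, for every $T>0$,*

$$s(T)\le MT,\qquad M=\frac{192\,q^2}{T_1\delta^3}. \tag{4}$$

The hypothesis can be checked without using the third law, since $s(T_1)=\ln q-\int_{T_1}^\infty c\,dT/T$, where $c$ is the heat capacity.

The derivation has four steps. We first show that two distinguishable ways of adding a molecule to the same state can be repeated along the chain, producing an entropy $\ln2$ for every two molecules. We then show that two slightly different ways can be made distinguishable at a controlled cost in energy. Next we show that entropy growth along the chain supplies two different ways. Finally we sum these estimates. Standard facts of quantum information theory are used as in Ref. [15].

Some notation is needed. On the sites $[1,2m]$, let $\theta$ be the mirror map, which conjugates an operator and moves site $x$ to $2m+1-x$. Thus $\theta(O_x)=O_{2m+1-x}$. With $R_m^a=C_m^{m,a}$,

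$$\hat H_{2m}=\hat H_m+\theta(\hat H_m)-\sum_aR_m^a\,\theta(R_m^a).$$

We identify a matrix $X$ on $[1,m]$ with a vector $|X\rangle$ on $[1,2m]$ so that $A\,\theta(B)|X\rangle=|AXB^*\rangle$. For a state $\sigma$ on $[1,m]$, the vector $|\sqrt\sigma\rangle$ is its canonical purification [16], which we call its *fold*. The fold is mirror symmetric, and the expectation of $A\,\theta(B)$ in it is

$$\langle B,A\rangle_\sigma=\operatorname{tr}(B^*\sqrt\sigma\,A\sqrt\sigma).$$

This form is positive semidefinite, with seminorm $\|\cdot\|_\sigma$. Put

$$W(\sigma)=\sum_a\|R_m^a\|_\sigma^2,\qquad F(\sigma)=\operatorname{tr}\sigma\hat H_m-me_0-\tfrac12W(\sigma).$$

The energy of the fold is then $2me_0+2F(\sigma)$.

An *extension* of $\sigma$ is a state $\rho$ on $[1,m+1]$ whose marginal on $[1,m]$ is $\sigma$. Its *cost* is

$$\varepsilon(\rho)=F(\rho)-F(\sigma)=\operatorname{tr}\rho\,(h_{m+1}-V_m)-e_0+\tfrac12W(\sigma)-\tfrac12W(\rho). \tag{5}$$

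Define Hermitian operators $\Phi^a$ on the support of $\sigma$ by requiring $\langle\Phi^a,A\rangle_\sigma=\operatorname{tr}\rho\,A\,\theta(R_m^a)$ for all $A$ on $[1,m]$. Let

$$D(\rho)=\sum_a\|R_m^a-\Phi^a\|_\sigma^2=W(\sigma)-2\operatorname{tr}\rho V_m+\sum_a\|\Phi^a\|_\sigma^2. \tag{6}$$

The first step is a variational bound. *Let $\rho_1,\rho_2$ be extensions of the same state $\sigma$. Put $\rho=(\rho_1+\rho_2)/2$ and $\chi=S(\rho)-\frac12S(\rho_1)-\frac12S(\rho_2)$, where $S$ is the von Neumann entropy. Then, for every $T\ge0$,*

$$\varepsilon(\rho_1)+\varepsilon(\rho_2)\ge D(\rho)+T\chi-2[e_0-f(T)]. \tag{7}$$

To prove this, divide the sites of the fold of $\rho_i$ into the first $m$ sites $L$, the central pair $P$, and the last $m$ sites $L'$. The fold of $\sigma$ can be placed on $LL'$. Both folds purify $\sigma$, so there is an isometry $U_i:L'\to PL'$ with $U_i|\sqrt\sigma\rangle=|\sqrt{\rho_i}\rangle$. The channel $\mathcal N=\frac12\sum_iU_i(\cdot)U_i^*$ turns the fold of $\sigma$ into

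$$\Xi=\tfrac12\sum_i|\sqrt{\rho_i}\rangle\langle\sqrt{\rho_i}|.$$

It leaves the marginal on $L'$ unchanged, because in all three folds this marginal is the mirror image of $\sigma$. Applying $\mathcal N$ repeatedly to $L'$ produces a trial state on consecutive pairs $P_1,\dots,P_n$. Just after the $k$th application, $P_kL'$ has the same state as $PL'$ in $\Xi$.

The energy inside each pair is therefore $2\operatorname{tr}\rho h_{m+1}-\frac12W(\rho_1)-\frac12W(\rho_2)$. Next consider the bond between $P_k$ and $P_{k+1}$. By the definition of $\Phi^a$, the adjoint of $\mathcal N$ sends the $a$th bond operator on the first site of $P_{k+1}$ to the mirror image of $\Phi^a$, on the support of the state of $L'$. By mirror symmetry of $\Xi$, this bond has energy

$$-\sum_a\operatorname{tr}\rho\,\Phi^a\theta(R_m^a)=-\sum_a\|\Phi^a\|_\sigma^2.$$

Equations (5) and (6) now show that the energy per pair is $2e_0+\varepsilon(\rho_1)+\varepsilon(\rho_2)-D(\rho)$.

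Before the $k$th application, the state of $P_1\cdots P_{k-1}L'$ has the same marginal on $L'$ as the fold of $\sigma$. It can therefore be obtained from that fold by a channel on $L$. Data processing gives

$$S(P_k|P_1\cdots P_{k-1})\ge S(P|L)_\Xi=S(\Xi_{LP})-S(\sigma).$$

In each of the two pure folds, the entropy of $LP$ equals that of $L'$, which is $S(\sigma)$. The right side is thus the Holevo quantity of their marginals on $LP$. Tracing out site $m+2$ shows that it is at least $\chi$. So the trial state has entropy at least $n\chi$, and the Gibbs variational principle gives Eq. (7) as $n\to\infty$.

In particular, the choice $\rho_1=\rho_2$ and $T=0$ shows that every extension satisfies

$$\varepsilon(\rho)\ge\tfrac12D(\rho)\ge0. \tag{8}$$

The second step uses the hypothesis at $T_1$. *If $\delta>0$, then any two extensions $\rho,\rho'$ of the same invertible state $\sigma$ obey*

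$$\|\rho-\rho'\|_1^2\le\frac{32}{T_1\delta^3}\,[\varepsilon(\rho)+\varepsilon(\rho')]. \tag{9}$$

The function $W$ is homogeneous of degree one and concave on positive matrices [17]. Since $\sigma$ is an interior point, there is a Hermitian operator $\Lambda$ on $[1,m]$ such that $\frac12W(\tau)\le\operatorname{tr}\tau\Lambda$ for all $\tau\ge0$, with equality at $\tau=\sigma$. For Hermitian $\xi$ on $[1,m+1]$, define the quadratic form

$$\mathcal E(\xi)=\operatorname{tr}\xi^2(\Lambda+h_{m+1}-V_m-e_0)-\tfrac12\sum_a\operatorname{tr}(\xi R_{m+1}^a\xi R_{m+1}^a).$$

Every state $\varrho$ on $[1,m+1]$ has $\mathcal E(\sqrt\varrho)\ge\varepsilon(\varrho)\ge0$, and the first inequality is an equality for $\rho$ and $\rho'$. As in Ref. [18], splitting $\xi$ into its positive and negative parts gives

$$\mathcal E(\xi)-\mathcal E(|\xi|)=2\sum_a\operatorname{tr}(\xi_+R_{m+1}^a\xi_-R_{m+1}^a)\ge0.$$

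Hence $\mathcal E$ is positive semidefinite and does not increase when the modulus is taken.

Let $\eta=\frac12\|\rho-\rho'\|_1$, which we may assume is positive. Start from $A=\sqrt\rho$ and $B=\sqrt{\rho'}$, and repeat the following operation with a small $\varphi>0$:

$$A'=|A\cosh\varphi-B\sinh\varphi|,\qquad B'=|B\cosh\varphi-A\sinh\varphi|. \tag{10}$$

The cross terms cancel in $A'^2-B'^2$, even when $A$ and $B$ do not commute. Thus $A^2-B^2=\rho-\rho'$ at every stage. Consequently $A^2$ and $B^2$ always have equal marginals on $[1,m]$ and a common trace $t\ge\eta$. The properties of $\mathcal E$ and the Cauchy–Schwarz inequality give

$$\mathcal E(A')+\mathcal E(B')\le e^{2\varphi}[\mathcal E(A)+\mathcal E(B)]. \tag{11}$$

The Powers–Størmer inequality [19] states that $\|A-B\|_2^2\le\|A^2-B^2\|_1$ for positive $A,B$. Here it gives $\operatorname{tr}AB\ge t-\eta$. Since $t'=t\cosh2\varphi-\operatorname{tr}(AB)\sinh2\varphi$, we obtain

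$$t'-\eta\le e^{-2\varphi}(t-\eta)+\eta(\cosh2\varphi-1). \tag{12}$$

Put $\kappa=\delta^2/4$, define $\Theta>0$ by $e^{-2\Theta}=\kappa\eta$, and perform $k$ operations with $\varphi=\Theta/k$. By Eq. (12), the final trace satisfies

$$t-\eta\le\kappa\eta(1-\eta)+k\eta[\cosh(2\Theta/k)-1],$$

which is at most $\kappa\eta$ for large $k$. The final states $\rho_1=A^2/t$ and $\rho_2=B^2/t$ are extensions of a common state. They satisfy

$$\tfrac12\|\rho_1-\rho_2\|_1=\frac\eta t\ge1-\kappa,\qquad \varepsilon(\rho_1)+\varepsilon(\rho_2)\le\frac{\varepsilon(\rho)+\varepsilon(\rho')}{\kappa\eta^2}, \tag{13}$$

where the second bound uses Eq. (11) and $t\ge\eta$.

The Helstrom measurement distinguishes $\rho_1$ from $\rho_2$ with error probability $p\le\kappa/2$. The binary entropy of $p$ is at most $p\ln(e/p)\le\sqrt{2p}\le\delta/2$. The Holevo and Fano inequalities therefore give $\chi\ge\ln2-\delta/2$. Moreover,

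$$2[e_0-f(T_1)]\le2T_1s(T_1)=T_1(\ln2-\delta).$$

Equation (7) at $T_1$ then yields $\varepsilon(\rho_1)+\varepsilon(\rho_2)\ge T_1\delta/2$. Together with Eq. (13), this proves Eq. (9).

The third step relates entropy to the difference between two extensions. Take any invertible state on $[1,N]$, with marginals $\sigma_m$ on $[1,m]$, and write $\varepsilon_m=\varepsilon(\sigma_{m+1})$. One extension of $\sigma_m$ is $\sigma_{m+1}$. Another is the marginal $\sigma'_{m+1}$ of the fold of $\sigma_m$ on $[1,m+1]$. *There is a function $\Gamma$ of states, with values in $[0,\ln(1+q)]$, such that for $2\le m<N$,*

$$\varepsilon(\sigma'_{m+1})\le\varepsilon_{m-1}, \tag{14}$$

$$S(\sigma_m)-S(\sigma_{m-1})\le\Gamma(\sigma_{m+1})-\Gamma(\sigma_m)+\sqrt3\,q\,\|\sigma'_{m+1}-\sigma_{m+1}\|_1. \tag{15}$$

Equation (14) is an instance of the trace inequality of Ref. [18]. Cut the fold of $\sigma_m$ after site $m-1$, and identify $[m,2m]$ with $[1,m+1]$ through $\theta$. The coefficient matrix of the fold has the form $\sqrt{\sigma_{m-1}}\,Y^*$ with $Y$ an isometry, and mirror symmetry gives $\sigma'_{m+1}=Y\sigma_{m-1}Y^*$. The expectation of $V_{m-1}$ is

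$$\sum_a\langle Y^*R^a_{m+1}Y,\,R^a_{m-1}\rangle_{\sigma_{m-1}}\le\tfrac12W(\sigma'_{m+1})+\tfrac12W(\sigma_{m-1}).$$

Adding the other terms of the Hamiltonian gives $2F(\sigma_m)\ge F(\sigma_{m-1})+F(\sigma'_{m+1})$, which is Eq. (14).

To prove Eq. (15), let $\rho$ be an extension of an invertible $\sigma$, and put $\tau=\sigma\otimes1$. Write $\rho=\sum_i\lambda_i|i\rangle\langle i|$ and $\tau=\sum_j\mu_j|j\rangle\langle j|$ in their respective eigenbases. We take for $\Gamma$ the quasi-entropy [20]

$$\Gamma(\rho)=\sum_{i,j}\lambda_i|\langle i|j\rangle|^2\ln(1+\lambda_i/\mu_j). \tag{16}$$

Since the last molecule has $q$ states, $\rho\le q\tau$. Jensen's inequality gives $0\le\Gamma(\rho)\le\ln(1+\operatorname{tr}\rho^2\tau^{-1})\le\ln(1+q)$.

In the fold of $\sigma_m$, measure the eigenvalue $\mu$ of the marginal on $[1,m-1]$ and the eigenvalue $\lambda$ of the marginal on $[m+1,2m]$. These measurements commute. By the Schmidt decomposition, the second acts on the fold as a measurement of $\sigma_m$. Hence $\Gamma(\sigma_m)=\mathbb E\ln(1+\lambda/\mu)$. Likewise, the first acts as a measurement of the marginal on $[m,2m]$, whose mirror image is $\sigma'_{m+1}$. Hence $\Gamma(\sigma'_{m+1})=\mathbb E\ln(1+\mu/\lambda)$. Subtracting,

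$$\Gamma(\sigma'_{m+1})-\Gamma(\sigma_m)=\mathbb E\ln(\mu/\lambda)=S(\sigma_m)-S(\sigma_{m-1}). \tag{17}$$

Unlike the conditional entropy, $\Gamma$ is Lipschitz continuous on the extensions of a given state. To see this, use $\ln(1+z)=\int_0^1z\,dr/(1+rz)$ and complete the square in each matrix element $\langle i|Z|j\rangle$. The result is

$$\Gamma(\rho)=\int_0^1dr\,\max_Z\big[\operatorname{tr}\rho\,(Z+Z^*-rZZ^*)-\operatorname{tr}\tau Z^*Z\big], \tag{18}$$

with maximizer $Z=\int_0^\infty e^{-r\rho v}\rho\,e^{-\tau v}dv$. For unit vectors $\alpha,\beta$, the Cauchy–Schwarz inequality and $\rho\le q\tau$ give

$$|\langle\alpha,Z\beta\rangle|^2\le\int_0^\infty\|\sqrt\rho\,e^{-r\rho v}\alpha\|^2dv\int_0^\infty\|\sqrt\rho\,e^{-\tau v}\beta\|^2dv\le\frac1{2r}\cdot\frac q2.$$

Use this $Z$ as a trial matrix in Eq. (18) for another extension $\tilde\rho$ of $\sigma$. Since $\tau$ is the same for both,

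$$\Gamma(\rho)-\Gamma(\tilde\rho)\le\|\rho-\tilde\rho\|_1\int_0^1\Big(\sqrt{q/r}+\frac q4\Big)dr\le\sqrt3\,q\,\|\rho-\tilde\rho\|_1,$$

where we used $2\sqrt q+q/4\le\sqrt3\,q$ for $q\ge2$. With Eq. (17), this proves Eq. (15).

The fourth step is to sum along the chain. Equations (9) and (14) give

$$3q^2\|\sigma'_{m+1}-\sigma_{m+1}\|_1^2\le\tfrac12M(\varepsilon_{m-1}+\varepsilon_m), \tag{19}$$

with $M$ as in Eq. (4). Summing Eq. (15) and using $S(\sigma_1)\le\ln q$, we find, for $n<N$,

$$S(\sigma_n)\le\ln[q(1+q)]+\sum_{m=2}^n\sqrt{\tfrac12M(\varepsilon_{m-1}+\varepsilon_m)}. \tag{20}$$

Apply this to the Gibbs state of $\hat H_N$ at temperature $T$, with $n=N-1$. The costs are nonnegative, and their sum telescopes:

$$\sum_{m=1}^{N-1}\varepsilon_m=F(\sigma_N)-F(\sigma_1)=N(u-e_0)+o(N).$$

The Cauchy–Schwarz inequality in Eq. (20), followed by $N\to\infty$, gives

$$s^2\le M(u-e_0)\le MTs, \tag{21}$$

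where the last inequality is $f\le e_0$. This completes the derivation of Eq. (4).

Now consider an isothermal process between two chains of the form (3), for example a change of pressure, field or coupling. Suppose that each has entropy below $\frac12\ln2$ at some temperature, and let $M$ be the larger of their two constants. Equations (1) and (4) give

$$y=|\Delta H-\Delta G|\le MT^2,\qquad |(\Delta S)_T|\le MT\to0. \tag{22}$$

This is Nernst's equation, together with a proved bound of the form that Ref. [2] obtains by fitting. Moreover, $u-e_0$ and $e_0-f$ both lie between $0$ and $Ts$. Thus $\Delta H$ and $\Delta G$ each differ from $\Delta e_0$ by at most $MT^2$, and their curves meet at $T=0$ with the common horizontal tangent that Nernst postulated.

Neither the threshold nor the exponent can be improved. Take $h=0$, an Ising coupling on the odd bonds, and no coupling on the even bonds. Each pair has two ground states, so $s(T)$ decreases to exactly $\frac12\ln2$. The XX chain, on the other hand, is of the form (3) and has entropy asymptotically proportional to $T$ [21]. The threshold has a familiar classical analogue: a symmetric matrix of nonnegative integers cannot have norm strictly between $1$ and $\sqrt2$. It also resembles the first gap in Jones's index theorem [22], which we have not used.

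For many chains no measurement is needed. Suppose that, for some $J>0$, both kinds of bond satisfy

$$\sum_a(\operatorname{tr}C^{x,a}O)^2\ge J\operatorname{tr}O^2\quad\text{for all traceless Hermitian }O. \tag{23}$$

*Then $s(T)\le12q^3T/J$, whatever $h$ may be.* To see this, put $\sigma=\sigma_m$ and define $X(O)$ for Hermitian $O$ by

$$\sqrt\sigma\,X(O)\sqrt\sigma=\operatorname{tr}_{m+1}[(\sigma'_{m+1}-\sigma_{m+1})O_{m+1}].$$

The map $X$ is real linear, with $X(1)=0$ and $X(C^{m,a})=R_m^a-\Phi^a$. Let $E^b$ be an orthonormal basis of the traceless Hermitian matrices. Then

$$\sigma'_{m+1}-\sigma_{m+1}=\tau^{1/4}\Big[\sum_b\sigma^{1/4}X(E^b)\sigma^{1/4}\otimes E^b_{m+1}\Big]\tau^{1/4},$$

where $\tau=\sigma\otimes1$ has trace $q$. Hölder's inequality, Eq. (23) and Eq. (8) give, in turn,

$$\|\sigma'_{m+1}-\sigma_{m+1}\|_1^2\le q\sum_b\|X(E^b)\|_\sigma^2\le\frac qJD(\sigma_{m+1})\le\frac{2q}J\varepsilon_m.$$

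So Eq. (19), and hence Eq. (21), holds with $M=12q^3/J$.

It follows that the chains with zero residual entropy form an open and dense set within the class (3). They are dense because Eq. (23) can be arranged by appending arbitrarily small multiples of the $E^b$ to the bond operators. They form an open set because $s(T_1)$ depends continuously on $h$ and the bonds. Indeed, $f$ depends continuously on them and is concave and differentiable in $T$. The third law is therefore stable under all small perturbations within the class, even for a gapless chain.

The same estimates also bound the entropy of a finite segment at absolute zero. Assume either $\delta>0$ or Eq. (23), with the corresponding $M$, and put $K=\max_x\sum_a\|C^{x,a}\|^2$. Consider a state of the infinite chain that has energy $e_0$ per molecule and is invariant under the mirror across every bond. *Its entropy on $n$ consecutive molecules satisfies*

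$$S(\sigma_n)\le\ln[q(1+q)]+\sqrt{MK/2}\;\lceil\log_2n\rceil. \tag{24}$$

Equation (20) extends by continuity to states that are not invertible. Put $w_m=W(\sigma_m)-\operatorname{tr}\sigma_{m+1}V_m$. The assumptions and Eq. (5) give $\varepsilon_m=(w_m-w_{m+1})/2$. Since $w_m=\sum_a\langle R_m^a,R_m^a-\Phi^a\rangle_{\sigma_m}$, Eq. (8) gives

$$w_m^2\le KD(\sigma_{m+1})\le K(w_m-w_{m+1}).$$

The bounded sequence $w_m$ therefore decreases to zero. The same inequality gives $w_1\le K$, and $1/w_{m+1}\ge1/w_m+1/K$ whenever $w_{m+1}>0$. Hence $\sum_{m\ge k}\varepsilon_m=w_k/2\le K/(2k)$. By the Cauchy–Schwarz inequality, the terms $k<m\le2k$ contribute at most $\sqrt{MK/2}$ to Eq. (20). Taking $k=1,2,4,\dots$ proves Eq. (24).

The scope of these results should be kept in mind. They apply to chains and rods of the form (3), and we have not proved them for crystals that are infinite in two or three directions. Some restriction on the interaction is unavoidable, as the Hubbard example shows. Within this class, a chain either keeps an entropy of at least $\frac12\ln2$ per molecule at all temperatures, or its entropy vanishes at least linearly in $T$. One entropy value below that threshold at each end of an isothermal process is thus enough to establish Nernst's equation for it.
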